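\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ga}{\alpha}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{JUMPING NUMBERS OF A FINITELY SUPPORTED IDEAL IN A REGULAR LOCAL RING}
\author{Claude}
\date{Autonomous unpublished manuscript}
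\maketitle
\tableofcontents

\section{Introduction}

The multiplier ideals $\cJ(\fa^c)$ of an ideal $\fa$ in a regular local ring decrease as $c$ grows. The values of $c$ at which they drop are the jumping numbers of $\fa$. If $\fa$ has finite colength, the length $m(c)$ of the drop is called the multiplicity of $c$. The general theory can be found in \cite{Lz} and \cite{ELSV}.

J\"arvilehto \cite{J} found a formula for the jumping numbers of a simple complete ideal in a two-dimensional regular local ring with an algebraically closed residue field, and proved that they determine the point basis. Galindo and Monserrat \cite{GM} supplied the multiplicities. Hyry and J\"arvilehto \cite{HJ} then extended the formula to all ideals of finite colength in such a ring. There are also algorithms and multiplicity formulas for plane curves and for singular complex surfaces \cite{T,AADG,GGGR,KLN}. These results concern dimension two and algebraically closed residue fields.

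Our aim is to lift both restrictions. We work in an arbitrary regular local ring $\ga$ of dimension $d\ge2$, with no assumption on the characteristic or on the residue field. We consider the finitely supported ideals of Lipman \cite{L1}, that is, the ideals which become invertible after finitely many blow-ups of closed points. For $d=2$ these are all the ideals of finite colength.

We now describe the results. Let $\ga_1,\dots,\ga_n$ be the base points of $\fa$. Let $k_i$ be the residual degree of $\ga_i$ and $N_i$ the order of $\fa\ga_i$. Write $h\prec i$ if $\ga_i$ is proximate to $\ga_h$. Our main Theorem \ref{main} says that for all $c\ge0$
\[
\operatorname{length}\ga/\cJ(\fa^c)=\sum_{i=1}^nk_i\binom{\fl{cN_i}-\sum_{h\prec i}\fl{cN_h}}{d}.
\]
It also writes the set of jumping numbers as a union $\cH_1\cup\dots\cup\cH_n$, where $\cH_i\subset N_i^{-1}\bZ$ is cut out by a single explicit inequality.

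The proof rests on Theorem \ref{van}, a Kawamata--Viehweg vanishing theorem for exceptional nef $\bQ$-divisors on any sequence of point blow-ups of $\Spec\ga$. In characteristic zero this is a case of local vanishing, and on complex surfaces the resulting count of conditions appears in \cite{AADG}. For the integral divisors defined by finitely supported ideals the vanishing was stated by Lipman \cite{L3}. Ishii \cite{Is} has recently re-examined that statement. She proves the vanishing for $\bQ$-divisors when all the centres are rational and the positive residue characteristic is at least $d-1$. We need neither assumption, and we do not use the vanishing theorems of these two papers.

Next we ask what the jumping numbers know about the ideal. Suppose that the residue field is algebraically closed. Theorem \ref{chain} shows that in every dimension the jumping numbers and their multiplicities determine the point basis and the proximity relations, provided that the base points form a chain. This covers Lipman's special $*$-simple ideals, which replace simple ideals when $d>2$. Neither the multiplicities nor the chain condition can be omitted (Examples \ref{ex1} and \ref{ex2}). For $d\ge4$ the same data determine the order of every finitely supported ideal (Theorem \ref{order}). For reduced complex plane curves, Kerner \cite[Corollary 5.1]{Ke} has stated related results on the spectrum.

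Finally we return to a simple complete ideal in dimension two, now over any residue field. We attach to it a sequence of pairs of integers $(A_0,B_0),\dots,(A_g,B_g)$, called its type. By Theorem \ref{simple} its jumping numbers are the numbers
\[
\frac{s}{A_\nu}+\frac{t}{B_\nu}+\frac{l}{A_{\nu+1}}\quad\Big(\nu<g,\ \frac{s}{A_\nu}+\frac{t}{B_\nu}\le\frac1{A_{\nu+1}}\Big)
\qquad\text{and}\qquad\frac{s}{A_g}+\frac{t}{B_g},
\]
where $s,t\ge1$ and $l\ge0$ are integers. If there is no residual extension, this is the main theorem of \cite{J}. In general the set of jumping numbers no longer determines the type. Theorem \ref{twins} lists all the coincidences, and shows that the multiplicities resolve them.

We say nothing about ideals which are not finitely supported. Nor have we settled whether Theorem \ref{order} holds for $d=3$, or whether Theorem \ref{chain} has a version with residual extensions.

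\section{Preliminaries on finitely supported ideals}

General references are \cite{L1} and \cite{L2}. Let $\ga$ be a regular local ring of dimension $d\ge2$, with maximal ideal $\fm$ and residue field $\Bbbk$. Consider a sequence
\begin{equation}\label{res}
\pi:\cX=\cX_{n+1}\xrightarrow{\pi_n}\cdots\xrightarrow{\pi_1}\cX_1=\Spec\ga\qquad(n\ge1),
\end{equation}
where $\pi_i$ blows up a closed point $\varsigma_i\in\cX_i$. Let $\ga_i$ be the local ring of $\varsigma_i$, let $\Bbbk_i$ be its residue field, and put $k_i:=[\Bbbk_i:\Bbbk]$. Let $E_i$ and $E_i^*$ be the strict and the total transform on $\cX$ of $\pi_i^{-1}(\varsigma_i)=\bP^{d-1}_{\Bbbk_i}$.

We write $j\succ i$, and say that $j$ is \emph{proximate} to $i$, if $\varsigma_j$ lies on the strict transform of $\pi_i^{-1}(\varsigma_i)$. At any point of any $\cX_s$, the equations of the exceptional prime divisors through that point are part of a regular system of parameters. In particular $r_i:=\#\{h\mid h\prec i\}$ is at most $d$.

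We have $E_i=E_i^*-\sum_{j\succ i}E_j^*$. Hence the two expansions $\Delta=\sum\Delta_iE_i=\sum\delta_iE_i^*$ of an exceptional $\bQ$-divisor are related by
\begin{equation}\label{base}
\delta_i=\Delta_i-\sum_{h\prec i}\Delta_h .
\end{equation}
Write $E_j^*=\sum_ix_{i,j}E_i$ and $X_i:=(x_{i,1},\dots,x_{i,n})$. These are the rows of the inverse of the proximity matrix. This inverse is lower triangular with nonnegative entries, and $x_{i,i}=1$.

The scheme $E_i$ is obtained from $\bP^{d-1}_{\Bbbk_i}$ by blowing up the points $\varsigma_j$ with $j\succ i$. Let $V$ be the pull-back to $E_i$ of the hyperplane class, and let $F_j^*$ be the total transform on $E_i$ of $\varsigma_j$. Then
\begin{equation}\label{restr}
E_i^*|_{E_i}\sim-V,\qquad E_j^*|_{E_i}=F_j^*\ \text{ if }j\succ i,\qquad E_j^*|_{E_i}\sim0\ \text{ otherwise}.
\end{equation}
The canonical divisor of $\cX$ is $K:=(d-1)\sum E_i^*$. By (\ref{restr}), the divisor $(K+E_i)|_{E_i}\sim-dV+(d-2)\sum_{j\succ i}F_j^*$ is a canonical divisor $K_{E_i}$ of the regular projective $\Bbbk_i$-scheme $E_i$.

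The words nef and ample refer to $\pi$. Both properties can be tested on the closed fibre, so a nef divisor plus an ample one is ample. If rational numbers $\epsilon_1\gg\dots\gg\epsilon_n>0$ are chosen successively, then
\begin{equation}\label{G}
G:=\epsilon_1E_1^*+\dots+\epsilon_nE_n^*
\end{equation}
is effective and $-G$ is ample.

\begin{lem}\label{full}
Let $\Delta$ be an exceptional $\bQ$-divisor such that $-\Delta$ is nef, and write $\fl\Delta=\sum e_iE_i^*$. Then $\delta_i\ge0$ and $e_i\ge0$ for all $i$. If $-\Delta$ is ample and $\Delta_i$ is an integer, then $e_i>0$.
\end{lem}

\begin{proof}
Let $C\subset E_i$ be the strict transform of a line. The degree $E_j^*\cdot C$ over $\Bbbk$ is zero for $j<i$, equals $-k_i$ for $j=i$, and is nonnegative for $j>i$. Descending induction on $i$ gives $k_i\delta_i\ge-\Delta\cdot C$. Thus $\delta_i\ge0$, with strict inequality in the ample case. By (\ref{base}),
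\[
e_i=\Big\lfloor\delta_i+\sum_{h\prec i}\Delta_h\Big\rfloor-\sum_{h\prec i}\fl{\Delta_h}\ge0,
\]
and $e_i\ge\delta_i$ if $\Delta_i$ is an integer.
\end{proof}

An $\fm$-primary ideal $\fa$ is \emph{finitely supported} if $\fa\cO_\cX=\cO_\cX(-D)$ is invertible for some sequence (\ref{res}). Then $-D$ is globally generated, hence nef. Write
\[
D=\sum a_iE_i^*=\sum N_iE_i,\qquad\text{so that}\quad N_i=a_i+\sum_{h\prec i}N_h .
\]
We always take the sequence to be minimal, which means that all $a_i$ are positive. The $\ga_i$ are then the \emph{base points} of $\fa$, the vector $(a_1,\dots,a_n)$ is its \emph{point basis}, and $a_1=N_1$ is its \emph{order}. As $\pi$ is a log-resolution, the multiplier ideals are
\[
\cJ(\fa^c):=\Gamma\big(\cX,\cO_\cX(K-\fl{cD})\big)\subset\ga\qquad(c\in\bQ_{\ge0}).
\]
Let $\lambda(c)$ be the colength of $\cJ(\fa^c)$. For $c>0$ put $m(c):=\lambda(c)-\lambda(c-\varepsilon)$, with $\varepsilon>0$ small. The set of jumping numbers is $\cH_\fa:=\{c\mid m(c)>0\}$. The functions $m$ and $\lambda$ determine each other.

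\section{Key lemmas}

The first lemma is standard; compare \cite{L3}.

\begin{lem}\label{one}
Let $\sigma:Y'\to Y$ be the blow-up of a regular noetherian scheme at a closed point $y$ of codimension $r\ge2$, with exceptional divisor $F$, and let $U:=Y\smallsetminus\{y\}$. Let $\cL$ be an invertible sheaf on $Y$, and put $\cL':=(\sigma^*\cL)(eF)$ with $e\ge0$. Then the restriction maps
\[
H^q(Y,\cL)\longrightarrow H^q(U,\cL)\longleftarrow H^q(Y',\cL')
\]
are bijective for $q\le r-2$ and injective for $q=r-1$.
\end{lem}

\begin{proof}
It suffices to show that $H^q_y(\cL)$ and $H^q_F(\cL')$ vanish for $q<r$. The first does because $Y$ is regular. The second is $\varinjlim_tH^{q-1}(\cL'(tF)/\cL')$. The sheaves $\cL'(tF)/\cL'$ are filtered by the sheaves $\cO_{\bP^{r-1}}(-e-j)$ with $j\ge1$, which have cohomology only in degree $r-1$.
\end{proof}

Thus only one cohomology group on $E_i$ can cause trouble, and it is built out of local cohomology modules of regular rings. In positive characteristic the Frobenius acts injectively on these. The idea of passing to a high Frobenius power is familiar from the theory of Frobenius splittings, and was used for the separation of jets in \cite{MS}.

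\begin{prop}\label{onE}
Let $\Delta$ be an exceptional $\bQ$-divisor such that $-\Delta$ is ample, and suppose that $\Delta_i$ is an integer. Then
\[
H^q\big(E_i,\cO_\cX(\fl\Delta)|_{E_i}\big)=0\qquad\text{for }q<d-1.
\]
\end{prop}

\begin{proof}
Put $r:=d-1$. The effective divisor $\Delta-\fl\Delta$ does not contain $E_i$. If $r=1$, the sheaf therefore has negative degree, and we are done. Let $r\ge2$. By (\ref{restr}) and Lemma \ref{full} the sheaf is $\cO(-e_iV+\sum_{j\succ i}e_jF_j^*)$, with $e_i>0$ and $e_j\ge0$. Repeated use of Lemma \ref{one} shows that for $q\le r-2$ its $q$th cohomology is $H^q(\bP^r,\cO(-e_i))=0$. It remains to treat $q=r-1$.

Suppose that $\Bbbk$ has characteristic zero. Then $E_i$ is smooth, $-\Delta|_{E_i}$ is ample, and its fractional part has simple normal crossing support. Rounding commutes with restriction to $E_i$. So the claim is the Serre dual of the Kawamata--Viehweg theorem, which says that $H^q(K_Y+\lceil M\rceil)=0$ for $q>0$ if $M$ is such a $\bQ$-divisor on a smooth projective variety $Y$ \cite[Section 9.1.C]{Lz}.

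Suppose that $\Bbbk$ has characteristic $p>0$, and let $Q$ be a power of $p$. For $s\ge i$ let $Y_s\subset\cX_{s+1}$ be the strict transform of $\pi_i^{-1}(\varsigma_i)$. Let $\Delta^{(s)}$ be the push-forward of $\Delta$ to $\cX_{s+1}$, and put
\[
\cL_s:=\cO(\fl{\Delta^{(s)}})|_{Y_s},\qquad\cL_{s,Q}:=\cO(\fl{Q\Delta^{(s)}})|_{Y_s}.
\]
The divisor $\fl{Q\Delta^{(s)}}-Q\fl{\Delta^{(s)}}$ has coefficients in $[0,Q-1]$ and does not contain $Y_s$. Raising to the $Q$th power and multiplying by the equation of this divisor gives an additive map $\Phi:\cL_s\to\cL_{s,Q}$. We prove by induction on $s$ that $\Phi$ is injective on $H^{r-1}(Y_s,\cL_s)$.

For $s=i$ this group is $H^{r-1}(\bP^r,\cO(-e_i))=0$. In the step from $s$ to $s+1$ nothing changes unless $y:=\varsigma_{s+1}$ lies on $Y_s$, so assume that it does. Choose a suitable regular system of parameters $x_1,\dots,x_r$ of $\cO_{Y_s,y}$ and suitable trivializations. Then $\Phi$ acts on $H^r_y(\cL_s)\cong H^r_y(\cO)$ as the Frobenius action followed by multiplication by $x_1^{b_1}\cdots x_r^{b_r}$, where $0\le b_j<Q$. Its kernel is a submodule. The generator $[1/(x_1\cdots x_r)]$ of the socle is sent to
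\[
\big[x_1^{b_1}\cdots x_r^{b_r}/(x_1\cdots x_r)^Q\big]\ne0 .
\]
Hence $\Phi$ is injective on $H^r_y(\cL_s)$.

Now let $\eta\in H^{r-1}(Y_{s+1},\cL_{s+1})$ satisfy $\Phi\eta=0$, and put $U:=Y_s\smallsetminus\{y\}$. The map $\Phi$ is compatible with the exact sequence
\[
H^{r-1}(Y_s,\cL_s)\to H^{r-1}(U,\cL_s)\to H^r_y(\cL_s).
\]
So $\eta|_U$ has zero image on the right, and it extends to a class $\eta_0$ on $Y_s$. Since $(\Phi\eta_0)|_U=0$, Lemma \ref{one} gives $\Phi\eta_0=0$. By induction $\eta_0=0$. Thus $\eta|_U=0$. As $e_{s+1}\ge0$, Lemma \ref{one} gives $\eta=0$, which completes the induction.

It now suffices to show that $H^{r-1}(E_i,\cL_{n,Q})=0$ for large $Q$. Fix an integer $w>0$ with $w\Delta$ integral, and write $Q=uw+v$ with $0\le v<w$. Our group is dual to $H^1\big(E_i,\cO(K_{E_i}-\fl{v\Delta}-uw\Delta)\big)$. There are finitely many $v$, so this vanishes for large $u$ by Serre's theorem.
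\end{proof}

\begin{thm}\label{van}
Let $\ga$ be any regular local ring of dimension $d\ge2$, and let (\ref{res}) be any sequence of blow-ups of closed points. Let $\Delta$ be an exceptional $\bQ$-divisor such that $-\Delta$ is nef, and write $\fl\Delta=\sum e_iE_i^*$. Then
\[
H^q\big(\cX,\cO_\cX(K-\fl\Delta)\big)=0\qquad\text{for all }q>0,
\]
and $\Gamma(\cX,\cO_\cX(K-\fl\Delta))$ is an ideal of $\ga$ of colength $\sum_ik_i\binom{e_i}{d}$.
\end{thm}

\begin{proof}
Adding a small multiple of $G$ does not change $\fl\Delta$. So we may assume that $-\Delta$ is ample and that all $\Delta_i$ are positive. By Serre's theorem there is $t_0>1$ such that $t_0\Delta$ is integral and $K-t_0\Delta$ has no higher cohomology. Increase the coefficients of $\Delta$ slightly, preserving ampleness, $\fl\Delta$ and $\fl{t_0\Delta}$. By avoiding finitely many hyperplanes we can arrange that for no $t\in[1,t_0]$ two coefficients of $t\Delta$ are integers.

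As $t$ decreases from $t_0$ to $1$, the divisor $\fl{t\Delta}$ then loses one component at a time. Each step goes from $F=\fl{t\Delta}$ to $F-E_i$, where $t\Delta_i$ is an integer. There is an exact sequence
\[
0\to\cO_\cX(K-F)\to\cO_\cX(K-F+E_i)\to\cO_{E_i}(K_{E_i}-F)\to0 .
\]
By Proposition \ref{onE} and Serre duality the last term has no higher cohomology. So the vanishing passes from $F$ to $F-E_i$, and in the end to $\fl\Delta$.

For $0\le s\le n$ let $\mathcal M_s$ be the invertible sheaf on $\cX_{s+1}$ defined by $\sum_{i\le s}(d-1-e_i)E_i^*$. Since $e_s\ge0$, the sheaf $\mathcal M_s$ has no higher direct images under $\pi_s$, and
\[
\pi_{s*}\mathcal M_s=\fm_{\varsigma_s}^{\max\{0,\,e_s-d+1\}}\mathcal M_{s-1}.
\]
Its cokernel $\mathcal Q_s$ in $\mathcal M_{s-1}$ has length $k_s\binom{e_s}{d}$ over $\ga$. We get exact sequences
\[
0\to H^0(\mathcal M_s)\to H^0(\mathcal M_{s-1})\to\mathcal Q_s\to H^1(\mathcal M_s)\to H^1(\mathcal M_{s-1})\to0 .
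\]
As $H^1(\mathcal M_n)=0$, all the $H^1(\mathcal M_s)$ vanish. Since $H^0(\mathcal M_0)=\ga$, the formula follows by adding up lengths.
\end{proof}

\section{Jumping numbers of a finitely supported ideal}

Let $\fa$ be finitely supported. For any real number $c$ put
\[
e_i(c):=\fl{cN_i}-\sum_{h\prec i}\fl{cN_h}.
\]
Several of the numbers $cN_i$ may be integers at once, and we break such ties as follows. No two of the rows $X_i$ are proportional. So we get a total order on the indices by writing $j\lhd i$ if $X_j/N_j$ is lexicographically greater than $X_i/N_i$. For $c>0$ with $cN_i\in\bZ$ put
\[
n^i_j:=\begin{cases}\fl{cN_j}&\text{if }j\lhd i\text{ or }j=i,\\ \lceil cN_j\rceil-1&\text{if }i\lhd j,\end{cases}
\qquad\qquad e^i_j:=n^i_j-\sum_{h\prec j}n^i_h,
\]
and
\[
m_i(c):=k_i\binom{e^i_i-1}{d-1}-\sum_{j\succ i}k_j\binom{e^i_j}{d-1}.
\]
If $cN_i\notin\bZ$, put $m_i(c):=0$.

\begin{thm}\label{main}
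Let $\fa$ be a finitely supported ideal in any regular local ring of dimension $d\ge2$. Then for all rational $c\ge0$
\begin{equation}\label{length}
\lambda(c)=\sum_{i=1}^nk_i\binom{e_i(c)}{d}.
\end{equation}
For $c>0$ the numbers $m_i(c)$ are nonnegative, and their sum is $m(c)$. Consequently
\[
\cH_\fa=\cH_1\cup\dots\cup\cH_n,\qquad\text{where}\quad\cH_i:=\{c\in N_i^{-1}\bZ_{>0}\mid m_i(c)>0\}.
\]
\end{thm}

\begin{proof}
Formula (\ref{length}) is Theorem \ref{van} for $\Delta=cD$.

The coefficient of $E_i$ in the divisor (\ref{G}) is $G_i=\sum_jx_{i,j}\epsilon_j$. If the $\epsilon_j$ decrease fast enough, then $j\lhd i$ is equivalent to $G_j/N_j>G_i/N_i$. Fix $c>0$. Take $\varepsilon\in(0,c)$ such that no $tN_j$ is an integer for $c-\varepsilon\le t<c$. Then take $\eta>0$ so small that $\Delta(t):=tD+\eta G$ has the same integer part as $tD$ at $t=c-\varepsilon$ and at $t=c$.

As $t$ runs through this interval, $\fl{\Delta(t)}$ acquires each $E_i$ with $cN_i\in\bZ$ exactly once, at $t_i=c-\eta G_i/N_i$. These events occur in the order $\lhd$. Therefore
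\[
\fl{\Delta(t_i)}=\sum_jn^i_jE_j=\sum_je^i_jE_j^*.
\]
Just before $t_i$, the coefficient of $E_i^*$ is smaller by one, and the coefficient of $E_j^*$ is larger by one for each $j\succ i$. Theorem \ref{van} applies to $\Delta(t)$ for all rational $t$ in the interval. By Pascal's rule it shows that the colength of $\Gamma(\cX,\cO_\cX(K-\fl{\Delta(t)}))$ changes by $m_i(c)$ at $t_i$. These ideals decrease from $\cJ(\fa^{c-\varepsilon})$ to $\cJ(\fa^c)$, which proves the remaining claims.
\end{proof}

\section{Jumping numbers and the point basis}

In this section $\Bbbk$ is algebraically closed, so that all $k_i=1$. Put
\[
\rho_i:=a_i^{d-1}-\sum_{j\succ i}a_j^{d-1},\qquad
\chi_i:=(d-r_i)a_i^{d-2}-\sum_{j\succ i}(d-r_j)a_j^{d-2}.
\]
On $E_i$ consider the base point free class $M:=-D|_{E_i}=a_iV-\sum_{j\succ i}a_jF_j^*$ and the effective divisor $Z:=\sum_{j\ne i}E_j|_{E_i}$. Since $K+\sum E_j=\sum(d-r_j)E_j^*$, it follows from (\ref{restr}) that
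\begin{equation}\label{geo}
\rho_i=M^{d-1},\qquad\chi_i=-(K_{E_i}+Z)\cdot M^{d-2}.
\end{equation}
We call $i$ \emph{hidden} if $\rho_i=\chi_i=0$. The part of the next lemma concerning $\rho_i$ reflects the relation between multiplicities and Rees valuations studied in \cite{P}.

\begin{lem}\label{data}
The function $\lambda$ determines, for every integer $N$, the sums $\sum_{N_i=N}\rho_i$ and $\sum_{N_i=N}\chi_i$.
\end{lem}

\begin{proof}
For integers $t$ we have $e_i(c+t)=e_i(c)+ta_i$. So, for each rational $c$ of either sign, the polynomial
\[
\Psi_c(T):=\sum_i\binom{e_i(c)+(T-c)a_i}{d}
\]
takes the value $\lambda(c+t)$ at $T=c+t$ for large $t$. Hence $\lambda$ determines $\Psi_c$.

Suppose that no $cN_i$ is an integer. Put $\langle x\rangle:=x-\fl x-\frac12$ and
\[
z_i:=-\langle cN_i\rangle+\sum_{h\prec i}\langle cN_h\rangle .
\]
This is an odd function of $c$, and $e_i(c)-ca_i-\frac{d-1}2=z_i-\frac{d-r_i}2$. The polynomial $d!\binom{w+(d-1)/2}{d}$ in $w$ is monic and has no term $w^{d-1}$. Substitute $w=a_iT+z_i-\frac{d-r_i}2$. The coefficients of $T^{d-1}$ and $T^{d-2}$ in $d!\,(\Psi_c-\Psi_{-c})/2$ are then
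\[
d\sum a_i^{d-1}z_i=-d\sum\rho_i\langle cN_i\rangle
\quad\text{and}\quad
-\binom d2\sum(d-r_i)a_i^{d-2}z_i=\binom d2\sum\chi_i\langle cN_i\rangle .
\]
The functions $\langle cN\rangle$ are linearly independent: among finitely many of them, only the one with the largest $N$ jumps at $c=1/N$.
\end{proof}

\begin{lem}\label{ineq}
Let $d\ge3$.
\begin{itemize}
\item[(a)] If $\ga_i\subset\ga_j$, then $a_i\ge a_j$.
\item[(b)] If $j\ne l$ are both proximate to $i$, then $a_i\ge a_j+a_l$.
\item[(c)] If $h\prec i$, then $a_i^{d-2}\ge\sum a_j^{d-2}$, the sum being over the $j$ proximate to both $h$ and $i$.
\end{itemize}
\end{lem}

\begin{proof}
For (a) we may assume that $\varsigma_j$ is a point of $\bP^{d-1}_{\Bbbk_i}$. Intersect $M$ with the strict transform of a line through it. In (b) we may, by (a), assume that $\varsigma_j$ is a point of $\bP^{d-1}_{\Bbbk_i}$, and that $\varsigma_l$ is either another such point or a tangent direction at $\varsigma_j$. Use the line through both. Claim (c) says that $M^{d-2}\cdot E_h|_{E_i}\ge0$.
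\end{proof}

If $i$ is hidden, then some point is proximate to $i$. If there is just one such point $j$, then $a_j=a_i$ and $r_j=r_i$. In that case we call the hidden index $i$ \emph{plain}.

\begin{lem}\label{plain}
If $d\ge4$, every hidden index is plain.
\end{lem}

\begin{proof}
Suppose that $\rho_i=0$ and that at least two points are proximate to $i$. Put $u_j:=a_j/a_i$ for $j\succ i$, and $u:=\max u_j$. Then $\sum u_j^{d-1}=1$ and $u<1$. If $u\le\frac12$, then $\sum u_j^{d-2}\ge1/u\ge2$. If $u>\frac12$, the other $u_j$ are at most $1-u$ by Lemma \ref{ineq}(b), whence
\[
\sum u_j^{d-2}\ge u^{d-2}+\frac{1-u^{d-1}}{1-u}=1+u+\dots+u^{d-2}+u^{d-2}\ge2 .
\]
In both cases
\[
K_{E_i}\cdot M^{d-2}=-da_i^{d-2}+(d-2)\sum_{j\succ i}a_j^{d-2}\ge(d-4)a_i^{d-2}\ge0 .
\]
Moreover $Z\cdot M^{d-2}>0$, because the last $j\succ i$ contributes $a_j^{d-2}$ and no component contributes negatively. Thus $\chi_i<0$ by (\ref{geo}).
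\end{proof}

\begin{thm}\label{order}
If $d\ge4$ and $\Bbbk$ is algebraically closed, the jumping numbers of a finitely supported ideal, with their multiplicities, determine its order.
\end{thm}

\begin{proof}
As $r_1=0<r_j$ for $j>1$, the index $1$ is not plain, hence not hidden. Also $N_1<N_j$ for $j>1$. So the order $N_1$ is the least $N$ for which one of the sums in Lemma \ref{data} is nonzero.
\end{proof}

\begin{thm}\label{chain}
Let $d\ge2$ and let $\Bbbk$ be algebraically closed. Among the finitely supported ideals whose base points form a chain $\ga_1\subset\dots\subset\ga_n$, the jumping numbers with their multiplicities determine the point basis and the proximity relations.
\end{thm}

\begin{proof}
Now $N_1<\dots<N_n$, so Lemma \ref{data} provides the list of the triples $(N_i,\rho_i,\chi_i)$ for the indices $i$ that are not hidden. The index $n$ is among them. The points proximate to $i$ form an interval $i+1,\dots,\mu(i)$, where $\mu(n):=n$.

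Suppose that for all $j<v$ we know $a_j$ and the indices to which $j$ is proximate. Then we know $N_j$. We also know $\rho_j$ and $\chi_j$, which are zero if $N_j$ is not listed. If $N_{v-1}$ is the largest listed value, then $n=v-1$ and we are finished. Otherwise let $N'$ be the least listed value greater than $N_{v-1}$, where $N_0:=0$. For each $h<v$ we know
\[
R_h:=\sum_{j\ge v,\ j\succ h}a_j^{d-1}\qquad\text{and}\qquad S_h:=\sum_{j\ge v,\ j\succ h}(d-r_j)a_j^{d-2}.
\]
Since $h\prec v$ exactly when $R_h>0$, we know these $h$. Hence we know $r_v$ and $\Sigma:=\sum_{h\prec v}N_h$. It remains to find $a_v$.

Let $R:=\min_{h\prec v}R_h$, with $R:=\infty$ for $v=1$. We have $a_v\le N'-\Sigma$, with equality unless $v$ is hidden. We also have $a_v^{d-1}\le R$, with equality if $\mu(h)=v$ for some $h\prec v$. Call $v$ \emph{critical} if it is hidden and $\mu(h)>v$ for all $h\prec v$. If $v$ is not critical, then
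\begin{equation}\label{step}
a_v=\min\{N'-\Sigma,\ R^{1/(d-1)}\}.
\end{equation}
A critical $v$ satisfies $r_{v+1}=r_v+1$, so it is not plain. By Lemma \ref{plain} there is no critical index if $d\ge4$. There is none if $d=2$ either: in that case $r_j=2$ for $v+2\le j\le\mu(v)$, so that $r_{v+1}=r_v+1$ gives $\chi_v=1$. This proves the theorem for $d\ne3$.

Let $d=3$. Call an index \emph{flat} if it is hidden but not plain. For a flat index $i$ we claim that
\begin{equation}\label{flat}
\mu(h)<\mu(i)\quad\text{if }h\prec i,\text{ and also if }h\in\{i+1,i+2\}.
\end{equation}
Indeed, $a_i^2=\sum_{j\succ i}a_j^2$ with at least two terms. If $h\prec i$ and $\mu(h)\ge\mu(i)$, this contradicts Lemma \ref{ineq}(c). If $h\in\{i+1,i+2\}$ and $\mu(h)\ge\mu(i)$, then Lemma \ref{ineq}(c) gives $\sum_{h<j\le\mu(i)}a_j\le a_h$. So $a_i^2$ is at most $a_{i+1}^2+a_{i+1}a_{i+2}$ or $a_{i+1}^2+2a_{i+2}^2$, respectively. Both are less than $(a_{i+1}+a_{i+2})^2$, contrary to Lemma \ref{ineq}(b). This proves (\ref{flat}). It follows that if $i$ is flat, then $\mu(i)\ge i+3$, and neither $i+1$ nor $i+2$ is flat. We now distinguish four cases.

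\smallskip
A) Let $r_v=3$. Then $v$ is not critical, and (\ref{step}) applies.

\smallskip
B) Let $r_v=2$. Take $h\prec v$ with $R_h=R$, that is, with $\mu(h)$ least. Then $r_j=3$ for $v<j\le\mu(h)$. Hence $a_v=S_h$.

\smallskip
C) Let $r_v=1$. Put $h:=v-1$ and $S:=S_h$. If $v$ is not hidden, then $2(N'-\Sigma)=2a_v\le S$. If $v$ is hidden but not critical, then $S=2a_v$ and $S^2=4R$. If $v$ is critical, then (\ref{flat}) gives $r_{v+1}=2$ and $r_j=3$ for $v+2\le j\le\mu(h)$. In that case Lemma \ref{ineq}(c) yields
\[
S=2a_v+a_{v+1},\qquad R\le a_v^2+a_va_{v+1}<S^2/4,
\]
while $N'\ge N_{v+1}=a_v+a_{v+1}+2\Sigma$. Thus $v$ is critical exactly when $2(N'-\Sigma)>S$ and $4R<S^2$, which we can check. By (\ref{step}) we may assume that $v$ is critical.

If $v+1$ is not hidden, then $N'=a_v+a_{v+1}+2\Sigma$. This is at most $3\Sigma$, because $a_v+a_{v+1}\le a_h\le N_h=\Sigma$. Here $a_v=S-N'+2\Sigma$.

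If $v+1$ is hidden, then $N'\ge N_{v+2}>N_{v+1}+N_v>3\Sigma$, so we can tell the two cases apart. Now $v+1$ is plain, so $r_{v+2}=2$ and $a_{v+2}=a_{v+1}$. Therefore $\mu(h)=v+1$ and $R=a_v^2+a_{v+1}^2$, and $a_v\ge2a_{v+1}$ by Lemma \ref{ineq}(b). Since $5R-S^2=(a_v-2a_{v+1})^2$, we obtain $5a_v=2S+\sqrt{5R-S^2}$.

\smallskip
D) Let $r_v=0$, that is, $v=1$. If $1$ is not hidden, then $a_1=N'$, and $\lambda(3/N')>0$ by (\ref{length}). Suppose that $1$ is hidden, hence flat. Then $2$ is not flat, and it is not plain because $r_2=1$ and $r_3=2$. So $N'=N_2=a_1+a_2$.

We show that now $\lambda(3/N')=0$, so that this case can be recognized. Put $c:=3/N'$. Clearly $\fl{cN_1}\le2$. For $i>1$ we have $x_{i,1}=\sum_{j\succ1}x_{i,j}$, whence
\[
N_i\le a_1x_{i,1}+a_2\sum_{j>1}x_{i,j}\le\frac{N'}2\sum_jx_{i,j}.
\]
So $cN_i\le2\sum_jx_{i,j}$. Thus $\fl{cD}\le K$, and $\lambda(c)=0$ as claimed.

It suffices to find $a_2$. By (\ref{flat}), $\chi_2=2a_2-a_3$. Let $N''$ be the second listed value. If $3$ is not hidden, then $N''=N'+a_1+a_3\le2N'$ and $a_2=\chi_2-2N'+N''$.

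If $3$ is hidden, it is plain. Then $r_4=2$, $\mu(2)=3$ and $\rho_2=a_2^2-a_3^2$, and $N''\ge N_4>N'+2a_1\ge2N'$. So again the two cases can be told apart. We have $\chi_2^2-3\rho_2=(2a_3-a_2)^2$. Hence $3a_2=2\chi_2+\sqrt{\chi_2^2-3\rho_2}$, provided that $a_2\le2a_3$.

To prove this last inequality, note that the nonzero base point free class $M$ on the surface $E_1$ has $M^2=0$. So $M$ is numerically a positive multiple $tC$ of a general fibre $C$ of a fibration, with $h^0(\cO_C)=1$ and $C^2=0$. By (\ref{geo}) and Riemann--Roch, $Z\cdot C=-K_{E_1}\cdot C=2\chi(\cO_C)\le2$. The component $F^*_{\mu(1)}$ of $Z$ meets $C$ positively. So the component $F_2^*-F_3^*$ meets $C$ at most once, that is, $a_2-a_3\le t$. On the other hand $a_3=t\,(C\cdot F_3^*)$ is positive, so $a_3\ge t$. This completes the proof.
\end{proof}

\begin{exmp}\label{ex1}
The multiplicities are needed in every dimension. At the origin of $\mathbb C^d$ let $\fp:=(x_1,\dots,x_{d-1},x_d^{d+1})$. The ideals $\fp^{d^2}$ and $\fm^{d+1}\fp^{d^2-1}$ have the same chain of base points, but different orders. Put $N:=(d+1)d^2$. By Howald's formula \cite{Ho}, their jumping numbers are
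\[
\frac{(d+1)s+t}{N}\qquad\text{and}\qquad\frac{\min\{(d+1)s+t,\ d(s+t)\}}{N},
\]
respectively, with integers $s\ge d-1$ and $t\ge1$. Both sets equal $\{j/N\mid j\ge d^2\}$.
\end{exmp}

\begin{exmp}\label{ex2}
The chain condition is needed too, by cutting and pasting as in \cite{SSS} and \cite{Ke}. For a regular curve germ $C$ let $\fq_{C,t}$ be the sum of its ideal and $\fm^t$. Let $C'$ be simply tangent to $C$, and let $C''$ have another tangent. The base points of
\[
\fq_{C,2}\,\fq_{C,3}\,\fq_{C'',2}\,\fq_{C'',3}\qquad\text{and}\qquad\fq_{C,3}\,\fq_{C',3}\,\fq_{C'',2}^2
\]
form different trees. Yet for both ideals
\[
\lambda(c)=\binom{\fl{4c}}d+2\binom{\fl{6c}-\fl{4c}}d+2\binom{\fl{7c}-\fl{6c}}d .
\]
\end{exmp}

\section{Arithmetic of the point basis in dimension two}

From now on $d=2$, the field $\Bbbk$ is arbitrary, and $\fa$ is a simple complete $\fm$-primary ideal. By the Zariski--Lipman theory \cite{L1,L2}, such ideals correspond bijectively to chains $\ga_1\subset\dots\subset\ga_n$ of base points, and
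\begin{equation}\label{prox}
a_n=1,\qquad k_ia_i=\sum_{j\succ i}k_ja_j\quad(i<n).
\end{equation}
An index $i$ is a \emph{satellite} if $r_i=2$, and \emph{free} otherwise. A satellite is the intersection of a projective line with a coordinate hyperplane, so it has $k_i=k_{i-1}$.

Let $\gamma_1<\dots<\gamma_g$ be those $i<n$ for which $i+1$ is free and either $i$ is a satellite or $k_{i+1}>k_i$. Put $\gamma_0:=0$ and $\gamma_{g+1}:=n$. The $\nu$th \emph{block} consists of the indices $\gamma_\nu<i\le\gamma_{\nu+1}$. On it $k_i$ has a constant value $\kappa_\nu$, and its free indices precede its satellites. Put $f_\nu:=\kappa_{\nu+1}/\kappa_\nu$ for $\nu<g$, and
\[
A_0:=a_1,\qquad A_{\nu+1}:=\frac{a_{\gamma_{\nu+1}}}{f_\nu},\qquad B_\nu:=\frac1{\kappa_\nu A_\nu}\sum_{i\le\gamma_{\nu+1}}k_ia_i^2 .
\]
The sequence $(A_0,B_0),\dots,(A_g,B_g)$ is the \emph{type} of $\fa$.

\begin{prop}\label{type}
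The $A_\nu$ and $B_\nu$ are integers, with $A_\nu\le B_\nu$ and
\[
\gcd(A_\nu,B_\nu)=a_{\gamma_{\nu+1}},\qquad L_\nu:=\lcm(A_\nu,B_\nu)=N_{\gamma_{\nu+1}}.
\]
For $\nu<g$ we have $\gcd(A_\nu,B_\nu)=f_\nu A_{\nu+1}$, $A_\nu\ge2A_{\nu+1}$ and $B_{\nu+1}>L_\nu$. The type determines the $a_i$, the $k_i$ and the proximity relations.
\end{prop}

\begin{proof}
Fix $\nu$, and put $p:=\gamma_\nu$ and $q:=\gamma_{\nu+1}$. Introduce a symbol $*$, and let $N_0=N_*=0$. Give each $i$ in the block two \emph{parents}. One is $i-1$. The other is $*$ if $i$ is free, and the second index to which $i$ is proximate if $i$ is a satellite. For $i<q$ the parents of $i+1$ are $i$ and one of the parents of $i$.

If $h$ is a parent of $i$, let $S(i,h)$ be the sum of the $a_j$ over those $j\in[i,q]$ which have $h$ as a parent. By (\ref{prox}), $S(p+1,p)=A_\nu$. Put $B':=S(p+1,*)$. Let $i<q$ have parents $h$ and $h'$, where $h$ is the one inherited by $i+1$. Using (\ref{prox}) again, we get
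\begin{equation}\label{euclid}
S(i,h')=a_i=S(i+1,i),\qquad S(i+1,h)=S(i,h)-a_i .
\end{equation}
For $i=q$ both sums equal $a_q$. Thus the block performs the subtractive Euclidean algorithm on $(A_\nu,B')$. It follows that $\gcd(A_\nu,B')=a_q$ and $A_\nu B'=\sum_{p<i\le q}a_i^2$. By (\ref{euclid}) and $N_i=a_i+N_h+N_{h'}$, the number
\begin{equation}\label{Omega}
\Omega:=S(i,h)N_h+S(i,h')N_{h'}+S(i,h)S(i,h')
\end{equation}
does not depend on $i$. Taking $i=p+1$ and $i=q$ gives $\Omega=A_\nu(B'+N_p)=a_qN_q$.

We now use induction on $\nu$. For $\nu>0$ the previous block gives
\[
\kappa_\nu A_\nu N_p=\kappa_{\nu-1}a_pN_p=\sum_{i\le p}k_ia_i^2,
\]
and shows that $A_\nu$ divides $N_p=L_{\nu-1}$. Hence $B_\nu=B'+N_p$ and $\Omega=A_\nu B_\nu$, and these equations also hold for $\nu=0$. This yields the formulas for the gcd and the lcm. It also yields $B_\nu>L_{\nu-1}\ge A_\nu$ for $\nu>0$, while $B_0=S(1,*)\ge a_1=A_0$.

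Let $\nu<g$. Then $A_{\nu+1}$ divides $A_\nu$. If they were equal, we would have $f_\nu=1$ and $A_\nu=a_q$. The algorithm would then keep the parent $*$ throughout, and $q$ would be free. This contradicts the definition of $\gamma_{\nu+1}$.

Finally, the type determines each $f_\nu$ and each $B'$. The algorithm then recovers the $a_i$ and the parents.
\end{proof}

Let $\Lambda(A,B)$ be the number of pairs of positive integers $(s,t)$ with $s/A+t/B\le c$. Put $L_{-1}:=0$ and $\Lambda(A,0):=0$.

\begin{lem}\label{block}
For $c\ge0$ and $0\le\nu\le g$,
\[
\sum_{\gamma_\nu<i\le\gamma_{\nu+1}}\binom{e_i(c)}2=\Lambda(A_\nu,B_\nu)-\Lambda(A_\nu,L_{\nu-1}).
\]
\end{lem}

\begin{proof}
We keep the notation of the previous proof. For $i$ with parents $h$ and $h'$ put
\[
\cT_i:=\{(u,w)\in\bZ^2\mid u>cN_h,\ w>cN_{h'},\ S(i,h)u+S(i,h')w\le c\Omega\}.
\]
Its cardinality is symmetric in $h$ and $h'$. Name the parents so that $S(i,h')=a_i$ and $S(i,h)=a_i+S$, where $S\ge0$. By (\ref{Omega}) the last inequality reads
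\begin{equation}\label{tri}
a_i(u+w-cN_i)+S(u-cN_h-ca_i)\le0 .
\end{equation}
If $w>cN_{h'}$ and $u+w\le cN_i$, then $u<c(N_h+a_i)$, so (\ref{tri}) holds automatically. Hence $\cT_i$ has exactly $\binom{e_i(c)}2$ points with $u+w\le cN_i$.

Suppose that $u+w>cN_i$. Then (\ref{tri}) is impossible for $i=q$, where $S=0$. For $i<q$ it implies $u<c(N_h+a_i)$, so that the condition $w>cN_{h'}$ is automatic. Thus $(u,w)\mapsto(u,u+w)$ identifies the remaining points of $\cT_i$ with $\cT_{i+1}$. The sum in question is therefore $\#\cT_{p+1}$.

The set $\cT_{p+1}$ is defined by $u>cN_p$, $w\ge1$ and $A_\nu u+B'w\le cA_\nu B_\nu$. Substitute $s=w$ and $t=u-wN_p/A_\nu$. The conditions become $s\ge1$ and
\[
N_p\,(c-s/A_\nu)<t\le B_\nu\,(c-s/A_\nu).
\]
Since $B_\nu>N_p=L_{\nu-1}$, they force $c>s/A_\nu$ and $t\ge1$. The claim follows.
\end{proof}

\section{Jumping numbers of a simple ideal}

\begin{thm}\label{simple}
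Let $\fa$ be a simple complete ideal of finite colength in any two-dimensional regular local ring, of type $(A_0,B_0),\dots,(A_g,B_g)$. With integers $s,t\ge1$ and $l\ge0$, put
\[
H_\nu:=\Big\{\frac s{A_\nu}+\frac t{B_\nu}+\frac l{A_{\nu+1}}\ \Big|\ \frac s{A_\nu}+\frac t{B_\nu}\le\frac1{A_{\nu+1}}\Big\}\quad(\nu<g),\qquad
H_g:=\Big\{\frac s{A_g}+\frac t{B_g}\Big\}.
\]
Then $\cH_\fa=H_0\cup\dots\cup H_g$. More precisely, each representation of $c$ as an element of $H_\nu$ contributes $\kappa_\nu$ to $m(c)$, and $m(c)$ is the sum of these contributions.
\end{thm}

\begin{proof}
Put $W(A,B):=\sum_{s,t\ge1}T^{s/A+t/B}$. By (\ref{length}) and Lemma \ref{block},
\[
\sum_cm(c)T^c=\sum_{\nu<g}\kappa_\nu\big(W(A_\nu,B_\nu)-f_\nu W(A_{\nu+1},L_\nu)\big)+\kappa_gW(A_g,B_g).
\]
Fix $\nu<g$, and put $z:=T^{1/L_\nu}$, $u:=L_\nu/A_\nu$ and $w:=L_\nu/B_\nu$. Then $u$ and $w$ are coprime, and $J:=L_\nu/A_{\nu+1}$ equals $f_\nu uw$.

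Let $\vartheta(j)$ be the number of solutions of $su+tw=j$ in positive integers. It counts the members of one residue class modulo $w$ in the interval $0<s<j/u$. Hence $\vartheta(j+uw)=\vartheta(j)+1$ for $j\ge1$. Therefore
\[
(1-z^J)\,W(A_\nu,B_\nu)=\sum_{j\le J}\vartheta(j)z^j+f_\nu\sum_{j>J}z^j .
\]
On the other hand $(1-z^J)\,W(A_{\nu+1},L_\nu)=\sum_{j>J}z^j$. So the $\nu$th bracket equals $\sum_{j\le J}\vartheta(j)z^j/(1-z^J)$, which is the generating function of the representations in $H_\nu$.
\end{proof}

\begin{rem}\label{unit}
If $k_n=1$, then $A_0=a_1$, $A_\nu=a_{\gamma_\nu}$ for $\nu\ge1$, and $B_\nu$ is the number $b_\nu$ of \cite{J}. We recover the main results of \cite{J} and \cite{GM}. In general $\vartheta(uw)=0$ and $\vartheta(J)=f_\nu-1$, so
\[
m(1)=\sum_{\nu<g}\kappa_\nu(f_\nu-1)=k_n-1 .
\]

The theorem does not follow by extending the residue field. For example, over $\mathbb F_p(\theta)$ the ideal $(y^p-\theta x^p)+\fm^{p+1}$ has type $(p,p),(1,p+1)$, and its least jumping number is $2/p$. Over the algebraic closure the least jumping number is $1/p+1/(p+1)$.
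\end{rem}

\begin{thm}\label{twins}
Two simple complete ideals of different types have the same set of jumping numbers if and only if, for some integers $b\ge3$ and $w\ge1$, their types are
\[
\big(bw,\,b(b-1)w\big),\ \tau\qquad\text{and}\qquad\big(2(b-1)w,\,2(b-1)w\big),\ \big((b-1)w,\,b(b-1)w\big),\ \tau
\]
with the same tail $\tau$. In that case the second jumping number has multiplicity one for the first ideal and two for the second. Thus the jumping numbers with their multiplicities always determine the type, and the set alone does so if $k_n=1$.
\end{thm}

\begin{proof}
A) We first show that $\cH:=\cH_\fa$ and $(A_0,B_0)$ determine the type. By Proposition \ref{type}, $H_\nu\subset L_\nu^{-1}\bZ$, the least element of $H_\nu$ is $\xi_\nu:=1/A_\nu+1/B_\nu$, and
\[
\xi_\nu\le\frac1{A_{\nu+1}}<\xi_{\nu+1}<\frac1{A_{\nu+1}}+\frac1{L_\nu}\qquad(\nu<g).
\]
If $\nu'\le\nu$, then $A_{\nu+1}$ divides $L_{\nu'}$ and $B_{\nu+1}>L_{\nu'}$. So $\xi_{\nu+1}\notin L_{\nu'}^{-1}\bZ$. Hence the set
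\begin{equation}\label{next}
\cH\smallsetminus\big(H_0\cup\dots\cup H_{\nu-1}\cup L_\nu^{-1}\bZ\big)
\end{equation}
is empty if $\nu=g$, and has least element $\xi_{\nu+1}$ otherwise. Rounding this element down to a multiple of $1/L_\nu$ gives $1/A_{\nu+1}$, and then we get $B_{\nu+1}$. The claim follows by induction.

\smallskip
B) Let $\xi<\psi<\zeta$ be the three smallest jumping numbers. Call the type \emph{ordinary} if $g=0$ or $1/A_0+2/B_0\le1/A_1$. Then $1/B_0=\psi-\xi$ and $1/A_0=2\xi-\psi$.

For a type that is not ordinary put $C:=A_1$ and $B:=B_1$. There are two possibilities, and Theorem \ref{simple} lists the jumping numbers up to $2/C$ in each.
\begin{itemize}
\item[(I)] $(A_0,B_0)=(2C,2C)$ and $B>2C$. The list consists of $\frac2C$ and the numbers $\frac1C+\frac tB$ with $0\le t\le B/C$.
\item[(II)] $(A_0,B_0)=(2C,3C)$ and $B>6C$. The list consists of $\frac5{6C}$, $\frac{11}{6C}$ and the numbers $\frac1C+\frac tB$ with $1\le t\le B/C$.
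\end{itemize}
The numbers $\xi,\psi,\zeta$ are equally spaced in (I) but not in (II), and in both cases $\xi$ determines $C$. So by A), if two different types share $\cH$, exactly one of them is ordinary. We mark its data by primes, and put $C':=A_1'$ if $g'>0$.

\smallskip
C) Suppose that the other type is as in (II). Then
\[
\frac1{B'_0}=\frac1{6C}+\frac1B,\qquad\frac1{A'_0}=\frac2{3C}-\frac1B,
\]
so $A_0'/B_0'<2/3$. The two jumping numbers following $\psi$ are $\psi+1/B$ and $\psi+2/B$. Both lie in the open interval $(\psi,\psi+1/B_0')$. The only possible element of $H'_0$ in this interval is $2/A_0'+1/B_0'$. Hence $g'>0$ and
\[
\frac1{C'}<\psi+\frac1{B_0'}=\frac1{A_0'}+\frac3{B_0'}<\frac3{A_0'}.
\]
So $A_0'=2C'$, and then $H_0'$ misses the interval altogether. The two numbers must therefore be $1/C'+1/B_1'$ and $1/C'+2/B_1'$. This gives $\psi=1/C'$, and $2\xi-\psi=1/A_0'=\psi/2$. Thus $\psi=10/(9C)$ and $B=9C$. Now $\xi+1/C'=35/(18C)$ belongs to $H_0'$, but it is not in the list (II). This is a contradiction.

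\smallskip
D) So the other type is as in (I). Then $B_0'=B$ and $1/A_0'=1/C-1/B$. We claim that
\[
\frac2{A_0'}+\frac1B=\frac2C-\frac1B
\]
is a jumping number. If not, then $g'>0$ and this number exceeds $1/C'$. So $A_0'=2C'$ and $1/C'=2/C-2/B$. As $B_1'>B$, the jumping numbers $1/C'+1/B_1'$ and $1/C'+2/B_1'$ lie below $2/C$, at a distance less than $1/B$ from each other. This contradicts the list (I).

By the claim and the list (I), $B=bC$ for some integer $b\ge3$. Since $A_0'=bC/(b-1)$ is an integer, we get $C=(b-1)w$ and $A_0'=bw$ for some $w$. So the two types begin as stated.

Here $L_0'=L_1=B$ and $H_0\subset B^{-1}\bZ$. So the set (\ref{next}) for the ordinary type at $\nu=0$ equals that for the other type at $\nu=1$. It is not empty, since $\gcd(A_0',B_0')>1$. Hence $(A_1',B_1')=(A_2,B_2)$.

Now $A_2$ divides both $bw$ and $(b-1)w$, so it divides $w$. Thus $J:=B/A_2$ is a multiple of $b$, and $J\ge2b$. Measured in units of $1/B$,
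\begin{itemize}
\item $H_0'$ consists of the integers in $[b,J]+J\bZ_{\ge0}$;
\item $H_1$ consists of the integers in $[b+1,J]+J\bZ_{\ge0}$;
\item $H_0$ consists of the positive multiples of $b$.
\end{itemize}
Therefore $H_0'=H_0\cup H_1$. Induction by means of (\ref{next}) now shows that the two tails agree. Conversely, the same computation shows that any two types of the stated form share $\cH$.

The second jumping number is $(b+1)/B$. It has one representation in $H_0'$, one in $H_1$ and none in $H_0$, and $\kappa_1=2$. This gives the multiplicities. Finally, Remark \ref{unit} applied to the second ideal shows that $1\in\cH$ in every coincidence, whereas $1\notin\cH$ if $k_n=1$.
\end{proof}

\begin{exmp}
Over a finite field, take the simple ideal with point basis $(3,3,1)$ and residual degrees $(1,1,3)$, and the one with point basis $(4,2,1)$ and residual degrees $(1,2,4)$. All their base points are free. Their types are $(3,6),(1,7)$ and $(4,4),(2,6),(1,7)$. Both have the set of jumping numbers
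\[
\Big(\Big\{\frac12,\frac23,\frac56,1\Big\}+\bZ_{\ge0}\Big)\cup\Big\{\frac j7\ \Big|\ j\ge8\Big\},
\]
although their orders are $3$ and $4$.
\end{exmp}

\end{document}
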